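\documentclass[reqno,11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\diff}{{\rm d}}
\newcommand{\pb}[1]{\left\{#1\right\}}
\newcommand{\pp}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\CASM}{{\mathcal Cas}^{M}_B}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A Short Construction of Action-Angle Variables]{A Short Construction of Global Action-Angle Variables for
Non-Commutative Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the criteria of Fernandes, Laurent-Gengoux and Vanhaecke for the
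existence of global action variables and global angle variables for a non-commutative integrable system on a
Poisson manifold. Their proof rests on the local action-angle theorem, whose known proofs construct the actions
first. We reverse this order. The criterion for angles follows directly from the fact that a bounded polynomial is
constant. The actions are then the flow times of the vector fields which the angles induce on the base. The same
argument gives the local action-angle theorem and the global splitting of phase space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Non-commutative integrability, which goes back to \cite{Nek} for symplectic manifolds, was extended to Poisson
manifolds in \cite{LMV}. We use the geometric formulation of \cite{FLV}.

A \textbf{non-commutative integrable system} (NCI system) of \textbf{rank} $r$ on a Poisson manifold $(M,\Pi)$ is
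a surjective submersion $\phi:M\to B$, with connected $r$-dimensional fibers, such that near each point of $M$ the
vertical bundle $\Ker\diff\phi$ is spanned by the Hamiltonian vector fields of $r$ functions pulled back
from~$B$. The standard example is a submersion $(f_1,\dots,f_s)$ onto an open subset of $\bbR^s$, with connected
fibers and $r+s=\dim M$, such that $f_1,\dots,f_r$ Poisson commute with all the $f_j$ and have everywhere
independent Hamiltonian vector fields. The rank of $\Pi$ need not be constant.

A vertical vector field is an \textbf{action field} if, locally over $B$, it has the form
$\Pi^\sharp(\phi^*\omega)$ for a $1$-form $\omega$. When the fibers are compact, the action fields whose time~$1$
flow is the identity form a sheaf $\cL$ on $B$, the \textbf{action lattice sheaf}. It is locally isomorphic to
$\bbZ^r$, and a \textbf{trivialization} of it over an open set $U$ is a basis $(Y_1,\dots,Y_r)$ of $\cL|_U$.
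Functions $p_1,\dots,p_r$ on $U$ are \textbf{action variables} if their Hamiltonian vector fields form a
trivialization. Functions $\theta_1,\dots,\theta_r:\phi^{-1}(U)\to\bbR/\bbZ$ are \textbf{angle variables} if, for
some trivialization,
$$
  Y_i(\theta_j)=\delta_{ij}\quad\hbox{and}\quad\pb{\theta_i,\theta_j}=0\qquad(1\leqslant i,j\leqslant r)\;.
$$
These variables are \textbf{global} when $U=B$. Let $\CASM$ be the sheaf of functions on $B$ whose pullback is a
Casimir of $\Pi$. The main result of \cite{FLV} is the following pair of criteria (Theorems 4.8 and 3.6 there),
which extends the symplectic theory of Duistermaat \cite{Duis} and Dazord-Delzant \cite{DD}.

\begin{thm}[Existence of global action-angle variables]\label{thm:main}
  Let $\phi:M\to B$ be an NCI system with compact fibers.
  \begin{enumerate}
    \item[(1)] Global angle variables exist if and only if $\cL$ is trivial and $\phi$ has a section with
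      coisotropic image.
    \item[(2)] Each $Y\in\cL(B)$ admits Hamiltonians locally on $B$, and their differences define a class
      $\Obs(Y)\in H^1(B,\CASM)$. Global action variables exist if and only if $\cL$ is trivial and $\Obs(Y)=0$
      for all $Y\in\cL(B)$.
  \end{enumerate}
\end{thm}

In \cite{FLV} both parts are deduced from the local action-angle theorem of \cite{LMV}, which carries most of the
difficulty. The proof in \cite{LMV} shows that the periodic fields $Y_i$ preserve $\Pi$, then constructs
Hamiltonians for them, then completes these to coordinates by a Poisson version of the
Carath\'eodory-Jacobi-Lie theorem, and finally extends these coordinates around the torus. The simplest earlier
approach we know is Zung's \cite{Zung12,Zung18}. It shows by averaging that the torus action preserves every tensor
which the system preserves, then proves that this action is Hamiltonian, and then normalizes. In both approaches
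the actions are constructed first, in a separate step.

The purpose of this paper is to remove that step. Part (1) can be proved in a few lines, without action variables
and without any local normal form. Once angles are available, the formula $V_i(g):=\pb{\theta_i,g}$ defines
commuting vector fields on $B$. Straightening them, starting from a suitable transversal, produces the actions,
the transverse coordinates and the normal form of $\Pi$ all at once. No Poincar\'e lemma, averaging or Schouten
calculus is needed. Apart from the Jacobi identity, we use only the inverse function theorem, the straightening of
commuting independent vector fields, and the fact that a discrete cocompact subgroup of $\bbR^r$ is a lattice. No
result of the papers cited above is used in the proofs.

Several ingredients are known, and we reprove them. Lemma \ref{lma:liouville} is Liouville's theorem, with its
usual proof \cite{Arnold,Duis}. Lemma \ref{lma:basic} amounts to the invariance of $\Pi$ under the torus action
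\cite{LMV,Zung12}. Playing polynomial growth against periodicity, as we do in its proof, is a classical device; for
regular Poisson structures see \cite[Sect.~III]{GMS}. Lemma \ref{lma:section} is the standard induction from the
proof of Darboux's theorem \cite[Sect.~21.1]{Hor}, and Lemma \ref{lma:split} uses the Jacobi identity as in
Weinstein's splitting theorem \cite{Wei}. The fields $V_i$ appear in \cite[Prop.~4.3]{FLV}, where they are obtained
with the help of action variables and later serve to split $\Pi$. What we have not found in the literature is the
direct proof of part (1), and the use of the $V_i$ to \emph{construct} the actions.

The paper is organized as follows. Section \ref{sec:NCI} sets up the action lattice. Section \ref{sec:angle}
proves part (1) (Theorem \ref{thm:angle}). In Section \ref{sec:action} we derive the local action-angle theorem
(Theorem \ref{thm:local}, which is \cite[Thms.~1.1 and 2.24]{FLV}), part (2) (Theorem \ref{thm:action}), and the
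global splitting theorem (Theorem \ref{thm:global}, which is \cite[Thm.~4.12]{FLV}). Thus every theorem of
\cite{FLV} is covered. Section \ref{sec:examples} contains two short examples concerning the splitting.

\bigskip

\begin{center}
{\bf Conventions}
\end{center}

Everything is real and smooth, and $\bbT^r:=(\bbR/\bbZ)^r$. Our signs are $X_h(g)=\pb{g,h}$ and
$\Pi^\sharp(\diff h)=-X_h$. Brackets of $\bbR/\bbZ$-valued functions are computed with local lifts. We identify a
function on an open set $U\subset B$ with its pullback to $\phi^{-1}(U)$, and call it \textbf{basic}. An object
``over $U$'' is defined on $\phi^{-1}(U)$. A submanifold is \textbf{coisotropic} if the Poisson bivector vanishes
on pairs of conormal vectors, and is a \textbf{Poisson submanifold} if it vanishes as soon as one argument is
conormal. In particular, a regular level set of Casimirs is a Poisson submanifold.

\section{Non-commutative integrable systems on Poisson manifolds}\label{sec:NCI}

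\subsection{Hamiltonian frames}
Let $\phi:M\to B$ be an NCI system of rank $r$. A \textbf{Hamiltonian frame} on $U\subset B$ is an $r$-tuple
$f=(f_1,\dots,f_r)$ of functions on $U$ such that $X_{f_1},\dots,X_{f_r}$ is a frame of the vertical bundle on all
of $\phi^{-1}(U)$.

\begin{lemma}\label{lma:frames}
  Brackets of basic functions are basic, so they define a Poisson structure $\pi$ on $B$. Hamiltonian frames exist
  near every point of $B$. The members $f_i$ of such a frame are independent Casimirs of $\pi$, and the action
  fields over its domain are the combinations of the $X_{f_i}$ with basic coefficients.
\end{lemma}
\begin{proof}
The local flows of vertical Hamiltonian fields preserve $\Pi$ and $\phi$, and they move a point to any nearby point
of its fiber. As the fibers are connected, any two points of a fiber are related by a local Poisson
diffeomorphism which preserves $\phi$. Such a map preserves the vertical bundle, the brackets of basic functions,
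and all fields $\Pi^\sharp(\phi^*\omega)$.

Hence these brackets are basic. For the same reason, basic functions whose Hamiltonian fields frame the vertical
bundle on an open set $N\subset M$ form a Hamiltonian frame on $\phi(N)$, and an action field has basic
coefficients in this frame. Conversely, $\sum a_iX_{f_i}=-\Pi^\sharp\phi^*(\sum a_i\,\diff f_i)$ for basic $a_i$.
Finally, $\pb{g,f_i}=X_{f_i}(g)=0$ for basic $g$, and the $\diff f_i$ are independent because the $X_{f_i}$ are.
\end{proof}

\subsection{The action lattice}
From now on the fibers of $\phi$ are compact.

\begin{lemma}\label{lma:liouville}
  Over a neighborhood $U$ of any $b\in B$ there is a diffeomorphism $\phi^{-1}(U)\simeq\bbT^r\times U$, commuting
  with the projections to $U$, under which the action fields are the fields $\sum a_i\,\partial/\partial t_i$ with
  $a_i$ basic. Such a field belongs to $\cL$ exactly when the $a_i$ are integer valued.
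\end{lemma}
\begin{proof}
Take a Hamiltonian frame $f$ and a section $\sigma$ on a neighborhood $U$ of $b$. The $X_{f_i}$ commute and are
complete, so they define an action of $\bbR^r$. Its orbits are open in the fibers, hence are the fibers, and
$(t,x)\mapsto t\cdot\sigma(x)$ is a surjective local diffeomorphism $\bbR^r\times U\to\phi^{-1}(U)$. The stabilizer
of $\sigma(b)$ is discrete and cocompact, so it is a lattice. After shrinking $U$, the inverse function theorem
extends a basis of this lattice to smooth, pointwise independent maps $\lambda_1,\dots,\lambda_r:U\to\bbR^r$ with
$\lambda_i(x)\cdot\sigma(x)=\sigma(x)$. Then
$$
  \bbT^r\times U\to\phi^{-1}(U)\;,\qquad (t,x)\mapsto\Big(\sum t_i\lambda_i(x)\Big)\cdot\sigma(x)
$$
is a surjective local diffeomorphism. It is injective on the compact set $\bbT^r\times\{b\}$, hence injective after
shrinking $U$ again. It sends $\partial/\partial t_i$ to $\sum_j\lambda_{ij}X_{f_j}$, so Lemma \ref{lma:frames}
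gives the description of the action fields. The last claim is then clear.
\end{proof}

Thus $\cL$ is locally isomorphic to $\bbZ^r$. A trivialization $(Y_1,\dots,Y_r)$ over any open set $U$ is a basis
of the action fields over the basic functions, and its flows make $\phi^{-1}(U)\to U$ a principal $\bbT^r$-bundle.
Call a map $\theta:\phi^{-1}(U)\to\bbT^r$ with $Y_i(\theta_j)=\delta_{ij}$ a system of \textbf{fiber coordinates}.
This means that $\theta$ is equivariant, so that $(\theta,\phi)$ is a trivialization of the principal bundle.
Therefore fiber coordinates $\theta$ correspond bijectively to sections $\sigma$ on $U$, through
$\theta^{-1}(0)=\sigma(U)$.

\begin{remark}\label{rem:dictionary}
  In \cite{FLV} the action lattice is a subsheaf of the quotient sheaf
  $\Ker\pi^\sharp/\Ker(\Pi^\sharp\circ\phi^*)$. Since $\Pi^\sharp(\phi^*\omega)$ projects to $\pi^\sharp(\omega)$,
  the map $[\omega]\mapsto-\Pi^\sharp(\phi^*\omega)$ identifies this quotient with the sheaf of action fields. It
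  sends $[\diff g]$ to $X_g$, and it identifies the lattice, the action variables and the angle variables of
  \cite{FLV} with those defined here.
\end{remark}

\section{Angle variables}\label{sec:angle}

\subsection{Brackets of fiber coordinates}
The following computation is the heart of the proof.

\begin{lemma}\label{lma:basic}
  Let $\theta$ be fiber coordinates. The brackets $\pb{\theta_i,\theta_j}$, and the brackets $\pb{\theta_i,g}$ with
  $g$ basic, are basic.
\end{lemma}
\begin{proof}
Let $X=X_{f_k}$, where $f$ is a local Hamiltonian frame. Writing $X=\sum a_jY_j$ with $a_j$ basic, we get
$X\theta_j=a_j$ and $X^2\theta_j=0$. Also $Xg=0$. Let each of $u,v$ be one of the functions $\theta_j$ or $g$. Since
$X$ is a derivation of the bracket,
$$
  X^3\pb{u,v}=\pb{X^3u,v}+3\pb{X^2u,Xv}+3\pb{Xu,X^2v}+\pb{u,X^3v}=0\;.
$$
So along each trajectory of $X$ the function $\pb{u,v}$ is a polynomial in time. It is bounded, the fiber being
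compact, hence constant. As this holds for all $k$, the bracket is constant on the fibers.
\end{proof}

\subsection{Coisotropic sections}
We can now prove part (1) of Theorem \ref{thm:main}.

\begin{thm}\label{thm:angle}
  Fiber coordinates $\theta$ are angle variables if and only if $\theta^{-1}(0)$ is coisotropic. Consequently,
  the following are equivalent:
  \begin{enumerate}
    \item[(i)] Global angle variables exist;
    \item[(ii)] $\cL$ is trivial and $\phi$ has a section with coisotropic image.
  \end{enumerate}
\end{thm}
\begin{proof}
The conormal bundle of $\theta^{-1}(0)$ is spanned by the $\diff\theta_i$. So this submanifold is coisotropic if
and only if all $\pb{\theta_i,\theta_j}$ vanish on it. It meets every fiber and these brackets are basic, so this
happens if and only if they vanish identically. The equivalence follows from the correspondence between fiber
coordinates and sections.
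\end{proof}

Locally, condition (ii) always holds.

\begin{lemma}\label{lma:section}
  Coisotropic sections, and hence angle variables, exist over a neighborhood of any point $b\in B$.
\end{lemma}
\begin{proof}
Fix $m\in\phi^{-1}(b)$ and a Hamiltonian frame $f$ near $b$. We construct functions $q_1,\dots,q_r$ near $m$,
vanishing at $m$, with $\pb{q_i,f_j}=\delta_{ij}$ and $\pb{q_i,q_j}=0$. Given $q_1,\dots,q_{k-1}$, the fields
$$
  X_{f_1},\dots,X_{f_r},X_{q_1},\dots,X_{q_{k-1}}
$$
commute, since their Hamiltonians have constant brackets. They are independent, because applying a linear relation
to $f_1,\dots,f_{k-1}$ shows that it involves no $X_{q_i}$. Straighten them in a chart centered at $m$, and let
$q_k$ be the coordinate corresponding to $X_{f_k}$. This completes the induction. The submanifold
$q_1=\dots=q_r=0$ is coisotropic, of codimension $r$ and transverse to the fiber, so near $m$ it is the image of a
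section. Now apply Theorem \ref{thm:angle} on a neighborhood of $b$ where $\cL$ is trivial.
\end{proof}

\section{Action variables and transverse structure}\label{sec:action}

\subsection{The vector fields defined by the angles}
Let $\theta$ be angle variables over $U$, for a trivialization $(Y_1,\dots,Y_r)$. By Lemma \ref{lma:basic}, the
formula
$$
  V_i(g):=\pb{\theta_i,g}\qquad(g\hbox{ basic})
$$
defines vector fields $V_1,\dots,V_r$ on $U$. The Jacobi identity and $\pb{\theta_i,\theta_j}=0$ give
\begin{equation}\label{eq:V}
  [V_i,V_j]=0\;,\qquad V_i\pb{g,h}=\pb{V_ig,h}+\pb{g,V_ih}\;.
\end{equation}

\begin{lemma}\label{lma:split}
  Let $(p,z):U\to W\times A$ be a diffeomorphism, with $W\subset\bbR^r$ open and connected, under which
  $V_i=\partial/\partial p_i$. Suppose that one fiber of $p$ is a Poisson submanifold of $(U,\pi)$, and let $\pi_A$
  be its Poisson structure, carried to $A$ by $z$. Under the diffeomorphism
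  $(\theta,p,z):\phi^{-1}(U)\to\bbT^r\times W\times A$ we have
  \begin{equation}\label{eq:normal}
    \Pi=\sum_{i=1}^r\pp{}{\theta_i}\wedge\pp{}{p_i}+\pi_A\;,\qquad\pi=\pi_A\;.
  \end{equation}
  In particular $X_{p_i}=Y_i$, so the $p_i$ are action variables.
\end{lemma}
\begin{proof}
Let each of $u,v$ be one of the $p_j$ or a function of $z$. Then $V_iu$ and $V_iv$ are constant, so
$V_i\pb{u,v}=0$ by \eqref{eq:V}. Thus $\pb{u,v}$ does not depend on $p$, and we can compute it on the given
Poisson submanifold. There it is zero if $u$ or $v$ is some $p_j$, and it is given by $\pi_A$ otherwise. The
remaining brackets are $\pb{\theta_i,u}=\partial u/\partial p_i$ and $\pb{\theta_i,\theta_j}=0$.
\end{proof}

\subsection{Local action-angle variables}
A level set of a Hamiltonian frame provides the Poisson submanifold which the lemma requires.

\begin{thm}\label{thm:local}
  Let $b\in B$ and $s:=\dim B$. There exist a neighborhood $U$ of $b$, angle variables $\theta$ over $U$, and a
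  diffeomorphism $(p,z):U\to W\times\bbR^{s-r}$, with $W\subset\bbR^r$ a ball, such that \eqref{eq:normal} holds for
  a Poisson structure on $A=\bbR^{s-r}$. Thus $(\theta,p,z)$ is an open Poisson embedding of $\phi^{-1}(U)$ into
  $T^*\bbT^r\times\bbR^{s-r}$ which covers $(p,z)$.
\end{thm}
\begin{proof}
Near $b$, take a Hamiltonian frame $f$ and, by Lemma \ref{lma:section}, angle variables $\theta$. The $f_j$ are
independent Casimirs of $\pi$, so their level set through $b$ is a Poisson submanifold of codimension $r$. The
matrix $V_i(f_j)=X_{f_j}(\theta_i)$ is invertible, because the $X_{f_j}$ are a frame and the $\theta_i$ are
coordinates on each fiber. So the commuting fields $V_i$ span a complement to the tangent space of this level set.
For a small ball $A\simeq\bbR^{s-r}$ around $b$ in the level set, and a small ball $W$ around $0$, the map
$$
  W\times A\to B\;,\qquad(w,a)\mapsto\exp\Big(\sum w_iV_i\Big)(a)
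$$
is therefore a diffeomorphism onto a neighborhood $U$ of $b$, and it sends $\partial/\partial w_i$ to $V_i$. Apply
Lemma \ref{lma:split} to its inverse $(p,z)$, for which $p^{-1}(0)=A$.
\end{proof}

\begin{remark}
  As in \cite[Thm.~2.24]{FLV}, it is enough that the single fiber $\phi^{-1}(b)$ be compact. Indeed, let $N$ be a
  relatively compact open neighborhood of it. The fibers over the neighborhood $\phi(N)\setminus\phi(\partial N)$ of
  $b$ are connected, so they lie in $N$ and are compact.
\end{remark}

\subsection{Global action variables}
Let $Y\in\cL(B)$. Locally $Y$ is an integer combination of the fields $X_{p_i}$ of Theorem \ref{thm:local}. Hence
there are an open cover $(U_\alpha)$ of $B$ and functions $g_\alpha$ on $U_\alpha$ with $Y=X_{g_\alpha}$ over
$U_\alpha$. The differences $g_\alpha-g_\beta$ form a \v Cech cocycle with values in $\CASM$. Other choices change
it by a coboundary on a common refinement, so it defines a class $\Obs(Y)\in H^1(B,\CASM)$. The $g_\alpha$ are
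Casimirs of $\pi$, since $Y$ is vertical. So, by Remark \ref{rem:dictionary}, this is the \v Cech description of
the connecting homomorphism which defines $\Obs$ in \cite{FLV}. The next theorem completes the proof of Theorem
\ref{thm:main}.

\begin{thm}\label{thm:action}
  The following are equivalent:
  \begin{enumerate}
    \item[(i)] Global action variables exist;
    \item[(ii)] $\cL$ is trivial and $\Obs(Y)=0$ for every $Y\in\cL(B)$.
  \end{enumerate}
\end{thm}
\begin{proof}
We have $\Obs(Y)=0$ if and only if, after refining the cover, $g_\alpha-g_\beta=c_\alpha-c_\beta$ with
$c_\alpha\in\CASM(U_\alpha)$. This says that the $g_\alpha-c_\alpha$ glue, that is, that $Y=X_g$ for a function $g$
on $B$. Applying this to the members of a trivialization shows that (ii) implies (i). Conversely, global action
variables $p_i$ trivialize $\cL$, and every $Y\in\cL(B)$ then has a Hamiltonian $\sum n_ip_i$, with locally constant
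integers $n_i$.
\end{proof}

\subsection{The transverse Poisson manifold}
Suppose that $B$ is connected and that global angle variables $\theta$ and global action variables $p$ are given.
After changing $p$ by an element of $GL_r(\bbZ)$, they belong to the same trivialization, so that
$V_i(p_j)=\delta_{ij}$. The connected components of the fibers of $p$ form the \textbf{action foliation} $\fA$,
whose leaves are Poisson submanifolds of $(B,\pi)$. The $V_i$ span the \textbf{transverse foliation} $\fT$. Set
$W:=p(B)$, and let $A$ and $T$ be the leaves of $\fA$ and $\fT$ through a chosen point.

\begin{thm}\label{thm:global}
  The following are equivalent:
  \begin{enumerate}
    \item[(i)] $p|_T:T\to W$ is bijective, and each leaf of $\fA$ meets each leaf of $\fT$ in exactly one point;
    \item[(ii)] There is a diffeomorphism $(p,z):B\to W\times A$ with $z$ constant on the leaves of $\fT$.
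  \end{enumerate}
  In this case $z$ can be chosen to be the identity on $A$. Then $(\theta,p,z)$ is a diffeomorphism of $M$ onto
  $\bbT^r\times W\times A\simeq\bbT^r\times T\times A$, under which \eqref{eq:normal} holds with $\pi_A=\pi|_A$.
\end{thm}
\begin{proof}
If (ii) holds, then $V_i=\partial/\partial p_i$. As $W$ and $A$ are connected, the leaves of the two foliations are
the sets $\{w\}\times A$ and $W\times\{a\}$, which gives (i).

Assume (i). Every leaf of $\fA$ meets $T$, on which $p$ is injective, so the leaves of $\fA$ are the fibers of $p$.
Let $z(x)$ be the point where the leaf of $\fT$ through $x$ meets $A$. Then $(p,z):B\to W\times A$ is bijective.
Near a point of $A$, the map $z$ is the projection of a flow box of the $V_i$ onto $A$. Moreover $z$ is invariant
under the flows of the $V_i$, which carry any point to $A$. Hence $z$ is everywhere a smooth submersion, whose
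kernel is spanned by the $V_i$. Since $V_i(p_j)=\delta_{ij}$, the bijection $(p,z)$ is a diffeomorphism under which
$V_i=\partial/\partial p_i$. This proves (ii), and Lemma \ref{lma:split} gives the last assertion.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The choice of the transversal}
The flow time in the proof of Theorem \ref{thm:local} has to be measured from a Poisson submanifold. Take
$M=\bbT^1\times\bbR^3$, projecting to $B=\bbR^3$, with
$$
  \Pi=\pp{}\theta\wedge\pp{}p+\pp{}x\wedge\pp{}y\;,\qquad V=\pp{}p\;.
$$
The flow time from the Poisson submanifold $p=0$ is the action variable $p$. The flow time from the transversal
$p+x=0$ is $p+x$. It is also conjugate to $\theta$, but its Hamiltonian vector field
$\partial/\partial\theta-\partial/\partial y$ is not vertical.

\subsection{Action-angle variables without a global splitting}
In Theorem \ref{thm:global}(ii), the compatibility of $z$ with $\fT$ cannot be omitted. In \cite{FLV} it is
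implicit in the construction of the diffeomorphism. Take $M=\bbT^1\times\bbR^2$, projecting to $B=\bbR^2$, with
$$
  \Pi=\pp{}\theta\wedge V\;,\qquad V=\pp{}p+y^2\pp{}y\;.
$$
Then $\theta$ and $p$ are global angle and action variables. With the origin as chosen point, $p|_T$ is bijective
and $(p,y):B\to W\times A$ is a diffeomorphism. However, the leaf $\{y=1/(1-p),\ p<1\}$ of $\fT$ misses the leaf
$p=1$ of $\fA$, so (i) fails.

\begin{thebibliography}{10}

\bibitem{Arnold}
V.~I. Arnold.
\newblock {\em Mathematical methods of classical mechanics}.
\newblock Graduate Texts in Mathematics, 60. Springer-Verlag, New York, 1978.

\bibitem{DD}
P.~Dazord and T.~Delzant.
\newblock Le probl\`eme g\'en\'eral des variables actions-angles.
\newblock {\em J. Differential Geom.}, 26(2):223--251, 1987.

\bibitem{Duis}
J.~J. Duistermaat.
\newblock On global action-angle coordinates.
\newblock {\em Comm. Pure Appl. Math.}, 33(6):687--706, 1980.

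\bibitem{FLV}
R.~L. Fernandes, C.~Laurent-Gengoux, and P.~Vanhaecke.
\newblock Global action-angle variables for non-commutative integrable systems.
\newblock arXiv:1503.00084. Statement numbers refer to the version of March 2015.

\bibitem{GMS}
G.~Giachetta, L.~Mangiarotti, and G.~Sardanashvily.
\newblock Bi-Hamiltonian partially integrable systems.
\newblock {\em J. Math. Phys.}, 44, 2003. arXiv:math/0211463.

\bibitem{Hor}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators III}.
\newblock Springer-Verlag, Berlin, 1985.

\bibitem{LMV}
C.~Laurent-Gengoux, E.~Miranda, and P.~Vanhaecke.
\newblock Action-angle coordinates for integrable systems on Poisson manifolds.
\newblock {\em Int. Math. Res. Not. IMRN}, (8):1839--1869, 2011.

\bibitem{Nek}
N.~N. Nekhoroshev.
\newblock Action-angle variables, and their generalizations.
\newblock {\em Trudy Moskov. Mat. Ob\v s\v c.}, 26:181--198, 1972.

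\bibitem{Wei}
A.~Weinstein.
\newblock The local structure of Poisson manifolds.
\newblock {\em J. Differential Geom.}, 18(3):523--557, 1983.

\bibitem{Zung12}
N.~T. Zung.
\newblock Action-angle variables on Dirac manifolds.
\newblock arXiv:1204.3865, 2012.

\bibitem{Zung18}
N.~T. Zung.
\newblock A conceptual approach to the problem of action-angle variables.
\newblock {\em Arch. Ration. Mech. Anal.}, 229, 2018. arXiv:1706.08859.

\end{thebibliography}

\end{document}
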